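\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Folkman's colouring theorem for non-commuting tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a group $G$ let $k_m(G)$ be the largest number of colours for which every colouring of $G$ admits elements $x_1,\dots,x_m$ whose products without repetition, taken in all possible orders, are distinct and of the same colour. We show that if $G$ is finite or virtually soluble then $k_m(G)\geq k$ unless all $e$th powers in $G$ commute, where $e$ depends only on $m$ and $k$. This answers a question of Bergelson and McCutcheon for finitely generated virtually soluble groups. It also shows that $k_m(G)\rightarrow\infty$ along the non-Abelian finite simple groups, and that among finite groups with boundedly many generators $k_m(G)\rightarrow\infty$ if and only if the commuting probability tends to $0$.
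\end{abstract}

\maketitle

\section{Introduction}

Schur's theorem has a well-known extension to any number of variables, usually named after Folkman (see \cite[\S3.4]{GRS}).
\begin{theorem}\label{thm.folk}
Suppose that $m \in \N$ and $\mathcal{C}$ is a finite cover of $\N$. Then there are $A \in \mathcal{C}$ and $x_1,\dots,x_m \in \N$ with $\sum_{i \in I}x_i \in A$ for every non-empty $I \subset \{1,\dots,m\}$.
\end{theorem}
In a non-Abelian group the same elements can be multiplied in many orders, and our aim is to control all of these orders at once. Let $W_m$ be the set of non-empty sequences of distinct elements of $\{1,\dots,m\}$. For a group $G$, a tuple $x \in G^m$ and $w=(i_1,\dots,i_r) \in W_m$ put
\begin{equation*}
x_w:=x_{i_1}\cdots x_{i_r} \quad\text{and}\quad \Pi(x):=\{x_w : w \in W_m\}.
\end{equation*}
We call $x$ \textbf{proper} if the $x_w$ are all distinct. The \textbf{non-commuting Folkman number} $k_m(G)$ is the supremum of those $k$ for which every cover of $G$ by $k$ sets has a member containing $\Pi(x)$ for some proper $x \in G^m$; it is $0$ if there is no proper tuple. Note that $k_m(H) \leq k_m(G)$ whenever $H \leq G$, and that $k_m(G) \leq k_2(G)$ for $m \geq 2$.

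A pair $(x,y)$ is proper exactly when $xy \neq yx$, so $k_2(G)$ is the non-commuting Schur number studied by Sanders \cite{San}. He proved that for finite groups $k_2(G) \rightarrow \infty$ if and only if $c(G) \rightarrow 0$, where the \textbf{commuting probability} $c(G)$ is the proportion of pairs in $G^2$ that commute. Earlier, Bergelson and McCutcheon \cite{BM98,BM07} had shown that $k_2(G)=\infty$ for countable amenable groups in which the \textbf{FC-centre}, the subgroup of elements with finitely many conjugates, has infinite index. They also raised the problem for more variables. In Bowen's formulation \cite[Question 1.2]{Bow} it reads: if the FC-centre of $G$ has infinite index, is $k_m(G)=\infty$ for every $m$? Bowen remarks that no special case appears to be known in full, even for $m=3$.

Our main result, proved in \S\ref{sec.main}, shows that in a finite or virtually soluble group a single suitably non-commuting pair is enough.
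\begin{theorem}\label{thm.main}
For all $m,k \in \N$ there is $e \in \N$ with the following property. Suppose that $G$ is a virtually soluble group, for example a finite group, and that $g^eh^e \neq h^eg^e$ for some $g,h \in G$. Then $k_m(G) \geq k$.
\end{theorem}
Behind this is a counting result. We say that $G$ has \textbf{type $s$} if $G=NT$, where $N$ is a normal subgroup, $T$ is a subgroup, and both are nilpotent of class at most $s$. For such groups the next theorem, proved in \S\ref{sec.count}, extends \cite[Theorem 1.2]{San} from two variables to any number.
\begin{theorem}\label{thm.count}
Suppose that $G$ is a finite group of type $s$ and $\mathcal{C}$ is a cover of $G$ of size $k$. Then some $A \in \mathcal{C}$ contains $\Pi(x)$ for at least $c_{m,k,s}|G|^m$ tuples $x \in G^m$, where $c_{m,k,s}>0$ depends only on $m$, $k$ and $s$.
\end{theorem}
In \S\ref{sec.fin} we draw the following conclusions for finite groups. Here $D(G)$ is the least degree of a non-trivial irreducible complex representation of $G$.
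\begin{theorem}\label{thm.fin}
Suppose that $m \geq 2$ and $(G_n)_n$ is a sequence of non-trivial finite groups.
\begin{enumerate}
\item If $D(G_n) \rightarrow \infty$, or if the $G_n$ are non-Abelian simple groups with $|G_n| \rightarrow \infty$, then $k_m(G_n) \rightarrow \infty$.
\item If the $G_n$ have a bounded number of generators, or if their Sylow subgroups have bounded nilpotency class, then $k_m(G_n) \rightarrow \infty$ if and only if $c(G_n) \rightarrow 0$.
\end{enumerate}
\end{theorem}
For finitely generated virtually soluble groups the question of Bergelson and McCutcheon has a complete answer. We write $G^{(e)}$ for the subgroup generated by the $e$th powers in $G$.
\begin{theorem}\label{thm.inf}
Suppose that $m \geq 2$ and $G$ is a finitely generated virtually soluble group. Then $k_m(G)=\infty$ if and only if $G$ is not virtually Abelian. In particular $k_m(G)=\infty$ if the FC-centre of $G$ has infinite index.
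\end{theorem}
\begin{proof}
If $k_m(G)$ is finite then Theorem \ref{thm.main} gives an $e$ for which $G^{(e)}$ is Abelian. The quotient $G/G^{(e)}$ is a finitely generated virtually soluble torsion group, hence finite. Conversely, suppose that $Z$ is an Abelian normal subgroup of finite index, and cover $G$ by its cosets. If $x$, $y$ and $xy$ lie in one coset then that coset is $Z$, so $xy=yx$ and $k_m(G)$ is finite. For the last claim note that any such $Z$ lies in the FC-centre.
\end{proof}
By the Tits alternative this covers all finitely generated amenable linear groups. Passing to overgroups, it also gives $k_m(G)=\infty$ for groups such as $\SL_3(\Z)$, which contains the Heisenberg group, and Thompson's group $F$, which contains $\Z \wr \Z$.

We do not settle the question for all groups. For finite groups Theorem \ref{thm.main} reduces it to extensions of Abelian groups by groups of bounded exponent, but we do not know the answer for $F_n/(F_n^{(2)})^{(2)}$ as $n \rightarrow \infty$, where $F_n$ is free of rank $n$. Nor do we know it for $F_2$ itself.

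Theorem \ref{thm.folk} follows from the finite unions theorem, and one might hope for a version of that theorem allowing all orders. The averaging in \S\ref{sec.count} would then extend Theorem \ref{thm.count} to every finite group. In \S\ref{sec.ex} we show that there is no such version.
\begin{proposition}\label{prop.ex}
The free group on countably many generators has a cover $\mathcal{C}$ of size $3$ with the following property. If $x_1,\dots,x_{17}$ are non-empty products of generators, and no generator occurs twice in $x_1\cdots x_{17}$, then no member of $\mathcal{C}$ contains $\Pi(x)$.
\end{proposition}

We finish the introduction with the earlier work closest to ours. For amenable groups Bowen \cite[Theorem 1.3]{Bow} controls some of the products in any number of variables; when $m=3$ he obtains ten of the fifteen. Bergelson, Christopherson, Robertson and Zorin-Kranich \cite{BCRZ} have a density result for a weaker pattern in minimally almost periodic amenable groups. The case $m=2$ of Theorem \ref{thm.fin}(1) follows from work of Bergelson and Tao \cite{BT}. Our Ramsey-theoretic input is a theorem of Bergelson and Leibman \cite{BL} about nilpotent groups, which Johnson and Richter \cite{JR} refined and used to find monochromatic \emph{translates} of sets of words. A counterexample of a similar flavour to Proposition \ref{prop.ex}, concerning van der Waerden's theorem in free groups, is due to Bergelson and Hindman \cite{BH}.

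The classification of finite simple groups is used for insoluble groups only. Our constants come from compactness, and we give no bounds for them.

\section{Proof of Theorem \ref{thm.count}}\label{sec.count}

The plan is to prove a colouring theorem once, in a group which maps to every group of type $s$, and to arrange that the tuple it produces becomes uniformly distributed under a random homomorphism to a finite group. Averaging then gives the count, in the manner of Frankl, Graham and R{\"o}dl \cite{FGR}. The same uniformity will show that the tuple can be taken to be proper. From now on we use colourings, choosing for each element one set of the cover that contains it.

Let $\mathcal{F}$ be the set of non-empty finite subsets of $\N$. An \textbf{IP-map} into a group $\Lambda$ is a map $\mathcal{F} \rightarrow \Lambda$ of the form $\alpha \mapsto \prod_{l \in \alpha}g_l$, where $(g_l)_l$ is a sequence in $\Lambda$ and the product is taken in increasing order of $l$. By a \textbf{polynomial map} we mean a finite pointwise product of IP-maps and their pointwise inverses. These belong to the wider class of maps treated by Bergelson and Leibman, and the following is a case of \cite[Theorem 0.19]{BL}. The finitary colouring form that we state may be found in \cite[\S3.3]{ZK}.
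\begin{theorem}\label{thm.bl}
Suppose that $\Lambda$ is a countable nilpotent group, $\mathcal{P}$ is a finite set of polynomial maps $\mathcal{F} \rightarrow \Lambda$, and $k \in \N$. Then there is a finite set $\mathcal{S} \subset \Lambda \times \mathcal{F}$ such that for every $k$-colouring $\chi$ of $\Lambda$ there is $(g,\alpha) \in \mathcal{S}$ with $\chi(gf(\alpha))=\chi(g)$ for all $f \in \mathcal{P}$.
\end{theorem}
Fix $s$. Let $\Gamma$ be the group with generators $a_1,a_2,\dots$ and $t_1,t_2,\dots$, subject only to the relations saying that the normal closure $N$ of the $a_i$, and the subgroup $T$ generated by the $t_i$, are nilpotent of class at most $s$. Then $\Gamma=NT$, and $N$ is generated by the conjugates of the $a_i$ under $T$. If $H=N_HT_H$ has type $s$, then any assignment of the $a_i$ to elements of $N_H$ and the $t_i$ to elements of $T_H$ extends to a homomorphism $\Gamma \rightarrow H$.

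In particular, after fixing a bijection $j:\N^2 \rightarrow \N$, we may define endomorphisms $\iota$ and $\phi_{\alpha,\beta}$ of $\Gamma$, for $\alpha,\beta \in \mathcal{F}$, by
\begin{equation*}
\iota(a_i)=a_{i+1},\quad \iota(t_i)=t_{i+1},\quad \phi_{\alpha,\beta}(a_i)=\prod_{l \in \alpha}a_{j(i,l)},\quad \phi_{\alpha,\beta}(t_i)=\prod_{l \in \beta}t_{j(i,l)}.
\end{equation*}
The group $\Gamma$ is not nilpotent, but having two parameters lets us apply Theorem \ref{thm.bl} to $N$ and $T$ separately.
\begin{lemma}\label{lem.abs}
Suppose that $E \subset \Gamma$ is finite and $\chi$ is a $k$-colouring of $\Gamma$. Then there are $\alpha,\beta \in \mathcal{F}$ and $g,h \in \Gamma$ such that, with $\psi:=\iota\circ\phi_{\alpha,\beta}$ and $z:=\iota(g)^{-1}a_1t_1\iota(h)$, we have
\begin{equation*}
\chi(\psi(u)z\psi(v))=\chi(z) \text{ for all } u,v \in E.
\end{equation*}
\end{lemma}
\begin{proof}
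We work in the direct product $\Gamma^2=N^2T^2$, on which $\phi_{\alpha,\beta}$ acts coordinatewise. Put
\begin{equation*}
\chi'(g,h):=\chi(\iota(g)^{-1}a_1t_1\iota(h)) \quad\text{and}\quad E':=\{(u^{-1},v): u,v \in E\}.
\end{equation*}
It suffices to find $\alpha,\beta \in \mathcal{F}$ and $\gamma=(g,h) \in \Gamma^2$ with $\chi'(\gamma\phi_{\alpha,\beta}(\eta))=\chi'(\gamma)$ for all $\eta \in E'$. Write each $\eta \in E'$ as $\nu_\eta\tau_\eta$ with $\nu_\eta \in N^2$ and $\tau_\eta \in T^2$.

The element $f_\eta(\beta):=\phi_{\alpha,\beta}(\tau_\eta)$ does not depend on $\alpha$, and $f_\eta$ is a polynomial map into $T^2$. Let $\mathcal{S} \subset T^2 \times \mathcal{F}$ be the finite set given by Theorem \ref{thm.bl} for these maps and $k$ colours, and put
\begin{equation*}
\Sigma:=\{pf_\eta(\beta): (p,\beta) \in \mathcal{S},\ \eta \in E'\}.
\end{equation*}

Each coordinate of $\nu_\eta$ is a product of elements $\sigma a_i^{\pm1}\sigma^{-1}$ with $\sigma \in T$, and $\phi_{\alpha,\beta}(\sigma)$ does not depend on $\alpha$. Hence for fixed $(p,\beta) \in \mathcal{S}$ and $\eta \in E'$ the map $\alpha \mapsto p\phi_{\alpha,\beta}(\nu_\eta)p^{-1}$ is a polynomial map into $N^2$. Apply Theorem \ref{thm.bl} to these finitely many maps and the finite colouring $b \mapsto (\chi'(b\sigma))_{\sigma \in \Sigma}$ of $N^2$. We obtain $b \in N^2$ and $\alpha \in \mathcal{F}$ such that
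\begin{equation}\label{eqn.n}
\chi'(b\cdot p\phi_{\alpha,\beta}(\nu_\eta)p^{-1}\cdot \sigma)=\chi'(b\sigma) \text{ for all } (p,\beta) \in \mathcal{S},\ \eta \in E' \text{ and } \sigma \in \Sigma.
\end{equation}

Finally, $\sigma \mapsto \chi'(b\sigma)$ is a $k$-colouring of $T^2$, so there is $(p,\beta) \in \mathcal{S}$ with $\chi'(bpf_\eta(\beta))=\chi'(bp)$ for all $\eta \in E'$. Take $\gamma:=bp$. By (\ref{eqn.n}),
\begin{equation*}
\chi'(\gamma\phi_{\alpha,\beta}(\eta))=\chi'(b\cdot p\phi_{\alpha,\beta}(\nu_\eta)p^{-1}\cdot pf_\eta(\beta))=\chi'(bpf_\eta(\beta))=\chi'(\gamma)
\end{equation*}
for all $\eta \in E'$, as required.
\end{proof}
Suppose that $H=N_HT_H$ is a finite group of type $s$. The \textbf{random homomorphism} $\pi:\Gamma \rightarrow H$ is obtained by choosing each $\pi(a_i)$ uniformly from $N_H$ and each $\pi(t_i)$ uniformly from $T_H$, all independently. We call $x \in \Gamma^r$ \textbf{uniform} if $\pi(x):=(\pi(x_1),\dots,\pi(x_r))$ is uniformly distributed on $H^r$ for every such $H$, $N_H$ and $T_H$. We need two observations.
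\begin{enumerate}
\item[(a)] The element $\pi(a_1t_1)$ is uniform on $H$ and independent of $\pi\circ\iota$. Indeed, all fibres of the product map $N_H \times T_H \rightarrow H$ have the same size.
\item[(b)] For fixed $\alpha,\beta \in \mathcal{F}$, the homomorphism $\pi\circ\iota\circ\phi_{\alpha,\beta}$ has the same distribution as $\pi$. Indeed, $\iota\circ\phi_{\alpha,\beta}$ sends the generators to products over disjoint non-empty sets of generators of the same kind.
\end{enumerate}
The induction in the next proof follows the usual deduction of Theorem \ref{thm.folk} from van der Waerden's theorem.
\begin{proposition}\label{prop.univ}
For all $m,k \in \N$ there is a finite set $\mathcal{U}=\mathcal{U}(m,k,s)$ of uniform tuples in $\Gamma^m$ such that every $k$-colouring of $\Gamma$ is constant on $\Pi(x)$ for some $x \in \mathcal{U}$.
\end{proposition}
\begin{proof}
We show by induction on $r$ that there is a finite set $\mathcal{U}_r$ of uniform tuples in $\Gamma^r$ such that, for every $k$-colouring $\chi$ of $\Gamma$, some $x \in \mathcal{U}_r$ satisfies
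\begin{equation}\label{eqn.max}
\chi(x_w)=\chi(x_{\max w}) \text{ for all } w \in W_r.
\end{equation}
By (a) we may take $\mathcal{U}_1:=\{a_1t_1\}$.

Given $\mathcal{U}_r$, let $E$ consist of the identity and the elements of $\Pi(x)$ for $x \in \mathcal{U}_r$. Suppose that $\chi$ is a $k$-colouring, and let $\psi$ and $z$ be as in Lemma \ref{lem.abs}. Choose $x \in \mathcal{U}_r$ satisfying (\ref{eqn.max}) for the colouring $\chi\circ\psi$, and put
\begin{equation*}
y:=(\psi(x_1),\dots,\psi(x_r),z).
\end{equation*}
If $w \in W_{r+1}$ does not involve $r+1$ then $\chi(y_w)=\chi(y_{\max w})$ by the choice of $x$. If it does, then $y_w=\psi(u)z\psi(v)$ for some $u,v \in E$, and so $\chi(y_w)=\chi(z)=\chi(y_{r+1})$.

The tuple $y$ is uniform. By (b) the first $r$ coordinates of $\pi(y)$ are uniform on $H^r$. They are determined by $\pi\circ\iota$, and by (a) the last coordinate $\pi(\iota(g))^{-1}\pi(a_1t_1)\pi(\iota(h))$ is uniform conditional on $\pi\circ\iota$.

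Thus every $k$-colouring satisfies (\ref{eqn.max}) for some uniform $(r+1)$-tuple. For a given tuple this is an open condition on the compact space $\{1,\dots,k\}^\Gamma$, so finitely many tuples suffice. This completes the induction.

Now take $r:=k(m-1)+1$, and let $\mathcal{U}$ consist of all subtuples of length $m$ of members of $\mathcal{U}_r$. These are uniform. If $x$ satisfies (\ref{eqn.max}) then some $m$ of its entries have the same colour, and all the products of those entries have that colour too.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm.count}]
Let $\chi$ be a $k$-colouring of $G$, and let $\delta$ be the proportion of $y \in G^m$ for which $\Pi(y)$ is monochromatic. Let $\pi:\Gamma \rightarrow G$ be the random homomorphism. Whatever $\pi$ is, Proposition \ref{prop.univ} applied to $\chi\circ\pi$ gives $x \in \mathcal{U}$ with $\Pi(\pi(x))$ monochromatic. For each fixed $x \in \mathcal{U}$ this event has probability $\delta$, so $\delta|\mathcal{U}| \geq 1$. The result follows with $c_{m,k,s}:=1/(k|\mathcal{U}|)$.
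\end{proof}
For the next section we need proper tuples, and we need them in infinite groups as well as finite ones.
\begin{proposition}\label{prop.quot}
For all $m,k,s \in \N$ there is $\epsilon(m,k,s) \in (0,1]$ such that if $G$ has type $s$ and has a finite quotient $H$ with $c(H)<\epsilon(m,k,s)$, then $k_m(G) \geq k$.
\end{proposition}
\begin{proof}
We first claim that if $y$ is uniform on $H^m$ and $w \neq w'$, then $y_w=y_{w'}$ with probability at most $c(H)$. If some index occurs in only one of $w$ and $w'$ then the probability is $1/|H| \leq c(H)$. Otherwise there are $i$ and $j$ such that $i$ precedes $j$ in $w$ and follows it in $w'$. After conditioning on the other variables the equation has the form $g_1y_ig_2y_jg_3=h_1y_jh_2y_ih_3$, that is
\begin{equation*}
y_i(g_2y_jg_3h_3^{-1})y_i^{-1}=g_1^{-1}h_1y_jh_2.
\end{equation*}
For fixed $y_j$ the set of solutions $y_i$ is empty or a coset of the centraliser of $g_2y_jg_3h_3^{-1}$. This last element is uniform on $H$, so the probability is at most $\E_{h \in H}|C_H(h)|/|H|=c(H)$, as claimed.

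Put $\epsilon(m,k,s):=1/(|\mathcal{U}||W_m|^2)$. Write $G=N_GT_G$, and let $N_H$ and $T_H$ be the images of the two factors in $H$. By the claim and the union bound there is a value of the random homomorphism $\pi:\Gamma \rightarrow H$ for which $\pi(x)$ is proper for \emph{every} $x \in \mathcal{U}$. Lifting each $\pi(a_i)$ to $N_G$ and each $\pi(t_i)$ to $T_G$ gives a homomorphism $\widetilde{\pi}:\Gamma \rightarrow G$ lifting $\pi$, and every $\widetilde{\pi}(x)$ with $x \in \mathcal{U}$ is proper. Given a $k$-colouring $\chi$ of $G$, apply Proposition \ref{prop.univ} to $\chi\circ\widetilde{\pi}$.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec.main}

We shall see that if $k_m(G)$ is small then no element of $G$ can act with large order on a nilpotent subgroup of class at most $2$. A soluble group has a normal subgroup of this kind containing its own centraliser, and for soluble groups that finishes the proof. In general there is a further finite section to deal with.

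We write $h^a:=a^{-1}ha$ and $[h,a]:=h^{-1}h^a$, and $x^H$ for the conjugacy class of $x$ in $H$. The first lemma begins, as do the arguments of Neumann \cite{Neu} and Sanders \cite[\S3]{San}, with the elements that have few conjugates.
\begin{lemma}\label{lem.act}
For every $\epsilon \in (0,1]$ there is $e_0 \in \N$ with the following property. Suppose that $H=N\langle t\rangle$ is a finite group with $c(H) \geq \epsilon$, where $N$ is normal and nilpotent of class at most $2$. Then $t^{e_0}$ centralises $N$.
\end{lemma}
\begin{proof}
Let $X:=\{x \in H: |x^H| \leq 2/\epsilon\}$. Since $c(H)=\E_{x \in H}|x^H|^{-1}$ we have $|X| \geq \epsilon|H|/2$. The sets $Xt^i$ with $0 \leq i \leq 2/\epsilon$ therefore cannot be pairwise disjoint, and so $g:=t^j \in X^{-1}X$ for some $1 \leq j \leq 2/\epsilon$. It follows that $|g^H| \leq 4/\epsilon^2$.

Put $n:=\lfloor 4/\epsilon^2\rfloor!$, which is a multiple of $j$, and let $L$ be the normal subgroup generated by $g^H$. Conjugation permutes $g^H$, so every $n$th power in $H$ centralises $L$. In particular $h:=g^n$ lies in the centre $Z(L)$.

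Suppose that $a \in N$. Then $b:=[h,a]$ lies in $N \cap Z(L)$, and $z:=[b,a]$ is central in $N$. We have $h^a=hb$ and $b^{a^i}=bz^i$. Since $a^n$ centralises both $b$ and $h$, we get $z^n=1$ and
\begin{equation*}
1=h^{-1}h^{a^n}=b\,b^a\cdots b^{a^{n-1}}=b^nz^{\binom{n}{2}}.
\end{equation*}
Hence $b^{n^2}=1$. As $h$ and $b$ commute, $(h^{n^2})^a=(hb)^{n^2}=h^{n^2}$. Thus $t^{jn^3}$ centralises $N$, and we may take $e_0:=n^4$.
\end{proof}
\begin{proposition}\label{prop.norm}
For all $m,k \in \N$ there is $e_0 \in \N$ with the following property. Suppose that $G$ is any group with $k_m(G)<k$, that $N \leq G$ is nilpotent of class at most $2$, and that $t \in G$ normalises $N$. Then $t^{e_0}$ centralises $N$.
\end{proposition}
\begin{proof}
Let $e_0$ be given by Lemma \ref{lem.act} for $\epsilon:=\epsilon(m,k,2)$, and suppose that $[t^{e_0},a] \neq 1$ for some $a \in N$. We may replace $N$ by the subgroup generated by the conjugates $a^{t^i}$ for $i \in \Z$. Then $K:=N\langle t\rangle$ is generated by $a$ and $t$, and has type $2$.

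We claim that $[t^{e_0},a]$ is non-trivial in some finite quotient $H$ of $K$. If $[t^{e_0},a] \not\in [N,N]$, this holds because $K/[N,N]$ is a finitely generated metabelian group, and so is residually finite by a theorem of Hall \cite{Hal}. If $[t^{e_0},a] \in [N,N]$, then $N/[N,N]$ is generated by the $a^{t^i}$ with $0 \leq i<e_0$. The nilpotent group $N$ is then finitely generated, so $K$ is polycyclic and again residually finite.

Lemma \ref{lem.act} now gives $c(H)<\epsilon$. By Proposition \ref{prop.quot} we have $k_m(G) \geq k_m(K) \geq k$, a contradiction.
\end{proof}
To pass from sections of finite groups to subgroups we use a standard device (see \cite{Rob} for the group theory in this section and the next). Write $\Phi(J)$ and $\Fit(J)$ for the Frattini and Fitting subgroups of $J$. If $L$ is normal in a finite group $K$, and $J \leq K$ is minimal subject to $JL=K$, then $J \cap L \leq \Phi(J)$. Since $\Phi(J)$ is nilpotent and $\Fit(J/\Phi(J))=\Fit(J)/\Phi(J)$, we have:
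\begin{equation}\label{eqn.fr}
\text{if $K/L$ is soluble, nilpotent or metanilpotent, then so is $J$.}
\end{equation}
The next lemma is where the classification of finite simple groups enters. The reduction is of the kind used by Jones \cite{Jon}.
\begin{lemma}\label{lem.simple}
For every $e \in \N$ there is $b(e) \in \N$ with the following property. Suppose that $S$ is a non-Abelian finite simple group, and that in each soluble subgroup of $S$ all $e$th powers commute. Then $|S| \leq b(e)$.
\end{lemma}
\begin{proof}
By (\ref{eqn.fr}), the $e$th powers commute in every soluble section of $S$.

If $|S|$ is large enough in terms of $e$, then $S$ has a section isomorphic to $\PSL_2(q)$ or the Suzuki group $\Sz(q)$ with $q>2e+1$. Indeed, there are finitely many sporadic groups, and the alternating group of degree $n$ contains $\PSL_2(p)$ for every prime $5 \leq p<n$. A group of Lie type of large rank has a large alternating section in its Weyl group. A group of Lie type over a large field is either a Suzuki group or has a section $\PSL_2(q)$ with $q$ large.

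A Borel subgroup of $\PSL_2(q)$ or $\Sz(q)$ contains a copy of the soluble group of maps $z \mapsto \lambda z+\mu$ of $\F_q$, where $\mu \in \F_q$ and $\lambda$ ranges over a subgroup of index at most $2$ in $\F_q^*$. If $q>2e+1$ we can choose such a $\lambda$ with $\lambda^e \neq 1$. The $e$th powers of $z \mapsto \lambda z$ and $z \mapsto \lambda(z-1)+1$ then have the unique fixed points $0$ and $1$ respectively, and so do not commute. This is a contradiction.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $e_0$ be as in Proposition \ref{prop.norm}, and put $b:=b(e_0)$ and $e:=e_0^2\,b!$. Suppose that $G$ is virtually soluble and $k_m(G)<k$. We must show that the $e$th powers in $G$ commute.

We begin with a classical construction. By Zorn's lemma there is a maximal Abelian normal subgroup $Z$ of $G$. There is also a subgroup $B$ which is maximal among the normal subgroups of $G$ satisfying
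\begin{equation}\label{eqn.b}
Z \leq B \leq C_G(Z) \quad\text{and}\quad [B,B] \leq Z.
\end{equation}
Then $B$ is nilpotent of class at most $2$. Its centre is an Abelian normal subgroup of $G$ containing $Z$, and so equals $Z$. Put $C:=C_G(B)$. This is normal in $G$, contains $Z$ as a central subgroup, and satisfies $C \cap B=Z$. By Proposition \ref{prop.norm},
\begin{equation}\label{eqn.c}
g^{e_0} \in C \text{ for all } g \in G.
\end{equation}

The group $Q:=C/Z$ is virtually soluble, so it has a largest soluble normal subgroup, and this has finite index. Suppose that this subgroup is non-trivial, and let $K/Z$ be the last non-trivial term of its derived series. Then $K$ is normal in $G$, and $[K,K] \leq Z$. Since $K$ centralises $B$, the group $KB$ satisfies (\ref{eqn.b}), so $K \leq B \cap C=Z$ by maximality. This is a contradiction. Hence $Q$ is finite and has no non-trivial soluble normal subgroup.

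If $G$ is soluble then $Q$ is trivial, and (\ref{eqn.c}) shows that the $e_0$th powers in $G$ commute. This conclusion applies to any soluble group with $k_m<k$. In the general case it therefore applies to every soluble subgroup of $G$, and hence the $e_0$th powers commute in every soluble subgroup of $Q$.

The socle of $Q$ is a direct product $M=S_1 \times \dots \times S_n$ of non-Abelian simple groups. The factors are permuted by $Q$ under conjugation, and $C_Q(M)$ is trivial. By Lemma \ref{lem.simple} we have $|S_i| \leq b$ for all $i$.

We claim that $g^{e_0}$ normalises $S_i$ for all $g \in Q$ and $1 \leq i \leq n$. Let $P$ be a Sylow $p$-subgroup of $M$ for some prime $p$ dividing $|S_i|$, so that $Z(P) \cap S_i$ is non-trivial. By the Frattini argument some $h \in Mg$ normalises $P$, and hence $Z(P)$. The preimage of $Z(P)$ in $C$ is nilpotent of class at most $2$, because $Z$ is central in $C$, and it is normalised by any lift of $h$. By Proposition \ref{prop.norm}, $h^{e_0}$ centralises $Z(P)$. It therefore fixes a non-trivial element of $S_i$, and so normalises $S_i$. The claim follows because $g^{e_0} \in Mh^{e_0}$.

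Conjugation by $g^{e_0}$ thus permutes the at most $b$ elements of each $S_i$. It follows that $g^{e_0b!}$ centralises $M$, and so is trivial. Together with (\ref{eqn.c}) this shows that every $e$th power in $G$ lies in the Abelian group $Z$.
\end{proof}

\section{Proof of Theorem \ref{thm.fin}}\label{sec.fin}

We use two further results. The first is Zelmanov's solution of the restricted Burnside problem \cite{Z1,Z2}: a finite group with $d$ generators and exponent dividing $e$ has order bounded in terms of $d$ and $e$. The second, due to Guralnick and Robinson \cite{GR}, is that every finite group $H$ satisfies
\begin{equation}\label{eqn.gr}
c(H) \leq |H:\Fit(H)|^{-1/2}.
\end{equation}
We also note the trivial bound $c(G) \geq c(H)/|G:H|^2$ for $H \leq G$.

\begin{proof}[Proof of Theorem \ref{thm.fin}]
Suppose that $G$ is a non-trivial finite group with $k_m(G)<k$. By Theorem \ref{thm.main} the group $G^{(e)}$ is Abelian for some $e$ depending only on $m$ and $k$.

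Let $S$ be a simple quotient of $G$. If $S$ is Abelian then $D(G)=1$. Otherwise Lemma \ref{lem.simple} gives $D(G) \leq |S| \leq b(e)$. This proves (1).

For (2), if $k_m(G_n) \rightarrow \infty$ then $k_2(G_n) \rightarrow \infty$, and so $c(G_n) \rightarrow 0$ by \cite[Proposition 1.3]{San}. For the converse we must bound $c(G)$ below under each of the two hypotheses. If $G$ has $d$ generators then $|G:G^{(e)}|$ is bounded in terms of $d$ and $e$, and $c(G) \geq |G:G^{(e)}|^{-2}$.

Suppose instead that the Sylow subgroups of $G$ have class at most $s$, so that the same is true of all its nilpotent subgroups. For the rest of the proof `bounded' means bounded in terms of $m$, $k$ and $s$. A metanilpotent subgroup $J \leq G$ has type $s$, since by (\ref{eqn.fr}) the subgroup $\Fit(J)$ has a nilpotent supplement in $J$. By (\ref{eqn.fr}) again, every metanilpotent section of $G$ is a quotient of such a $J$. Proposition \ref{prop.quot} therefore gives
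\begin{equation}\label{eqn.sec}
c(H) \geq \epsilon:=\epsilon(m,k,s) \text{ for every metanilpotent section } H \text{ of } G.
\end{equation}

Let $R$ be the largest soluble normal subgroup of $G$, put $R_1:=\Fit(R)$, and define $R_2$ by $R_2/R_1=\Fit(R/R_1)$. Then $R_2$ is metanilpotent with Fitting subgroup $R_1$, so $|R_2:R_1| \leq \epsilon^{-2}$ by (\ref{eqn.gr}) and (\ref{eqn.sec}). The Fitting subgroup of the soluble group $R/R_1$ contains its own centraliser, and hence $|R:R_1|$ is bounded.

The socle of $G/R$ is a product $S_1 \times \dots \times S_n$ of non-Abelian simple groups, and has trivial centraliser. Each $S_i$ has order at most $b(e)$ by Lemma \ref{lem.simple}. Each $S_i$ also contains a minimal non-Abelian subgroup $H_i$. This is metabelian by the theorem of Miller and Moreno \cite{MM}, and has $c(H_i) \leq 5/8$ by \cite{Gus}. Applying (\ref{eqn.sec}) to $H_1 \times \dots \times H_n$ gives $\epsilon \leq (5/8)^n$. Thus the socle has bounded order, and therefore so does $G/R$.

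We conclude that $|G:R_1|$ is bounded, and $c(G) \geq \epsilon/|G:R_1|^2$ by (\ref{eqn.sec}).
\end{proof}

\section{Proof of Proposition \ref{prop.ex}}\label{sec.ex}

Reordering a product of words changes only the pairs of letters that meet at the joins. We colour by a quadratic form in the adjacent pairs, chosen so that two separate changes interact.

\begin{proof}[Proof of Proposition \ref{prop.ex}]
Identify the generators with $\N$. On the free Abelian group with basis $\N^2$ define a symmetric bilinear form by
\begin{equation*}
\langle (b,a),(b',a')\rangle:=\sgn(b-b')\sgn(a-a').
\end{equation*}
For a product $u=z_1\cdots z_n$ of distinct generators put
\begin{equation*}
v(u):=\sum_{i=1}^{n-1}(z_i,z_{i+1}) \quad\text{and}\quad f(u):=\langle v(u),v(u)\rangle.
\end{equation*}
Colour $u$ by $f(u)$ modulo $3$, and colour the other elements of the group arbitrarily.

Suppose that $x_1,\dots,x_{17}$ are as in the statement. By the Erd\H{o}s--Szekeres theorem we can choose five of them, $y_1,\dots,y_5$, whose first letters are increasing and whose last letters are monotone. Write $[ij]$ for the basis element consisting of the last letter of $y_i$ and the first letter of $y_j$. There is then a fixed sign $\theta$ such that
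\begin{equation*}
\langle [ij],[i'j']\rangle=\theta\sgn(i-i')\sgn(j-j').
\end{equation*}
Consider the four products
\begin{equation*}
u_1:=y_2y_4y_5y_1y_3,\quad u_2:=y_4y_2y_5y_1y_3,\quad u_3:=y_2y_4y_5y_3y_1,\quad u_4:=y_4y_2y_5y_3y_1.
\end{equation*}
With $v:=v(u_1)$ we have $v(u_2)=v+d$, $v(u_3)=v+d'$ and $v(u_4)=v+d+d'$, where
\begin{equation*}
d:=[42]+[25]-[24]-[45] \quad\text{and}\quad d':=[53]+[31]-[51]-[13].
\end{equation*}
For every $i$ we have $\langle d,[i1]\rangle=0$ and $\langle d,[i3]\rangle=-2\theta\sgn(4-i)$, so $\langle d,d'\rangle=4\theta$. Hence
\begin{equation*}
f(u_1)-f(u_2)-f(u_3)+f(u_4)=2\langle d,d'\rangle=8\theta \not\equiv 0 \pmod 3.
\end{equation*}
The four elements $u_1,\dots,u_4$ of $\Pi(x)$ therefore do not all have the same colour.
\end{proof}

\end{document}
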